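\documentclass[12pt, oneside, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\kb}{\bar{\mathbf{k}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DET}{\mathrm{DET}}
\newcommand{\detR}{\operatorname{det}_R}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dlog}{dlog}

\title[Severi-Brauer surfaces]{Logarithmic forms and the determinant on birational maps of Severi-Brauer surfaces}
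\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kurz's description of the abelianization of the group of birational transformations of a non-trivial Severi-Brauer surface over a perfect field. The difficulty is to extend the determinant from automorphisms to birational maps. We attach a logarithmic $2$-form to each Sarkisov link based at a point of degree $3$. Using pencils of conics, we show that the alternating product of these forms along an elementary relation is a cube. This implies that the relation has trivial determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
The abelian quotients of the group of birational transformations of a surface are very sensitive to the ground field. The plane Cremona group is perfect over an algebraically closed field, whereas over $\mathbb{R}$ its abelianization is an uncountable sum of copies of $\ZZ/2\ZZ$ (\cite{Zim}). Over any perfect field it is generated by involutions (\cite{LS}), so its abelianization is killed by $2$.

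Non-trivial Severi-Brauer surfaces, that is, forms of $\mathbb{P}^2$ without rational points, behave differently. Let $S$ be such a surface over a perfect field $\kk$, and let $S^{op}$ be the opposite surface. The Sarkisov links starting from $S$ end on $S^{op}$ and are based at points of degree $3$ or $6$. Write $\EE_3$ and $\EE_6$ for the sets of these links up to automorphisms. By counting links, Blanc, Schneider and Yasinsky \cite{BSY} obtained for every $q\in\EE_3$ a surjective homomorphism
\[
\Psi\colon \Bir_\kk(S)\rightarrow \bigoplus_{p\in\EE_3\setminus\{q\}}\ZZ/3\ZZ\ \oplus\ \bigoplus_{p\in\EE_6}\ZZ ,
\]
which vanishes on automorphisms. On the other hand, the reduced norm gives a determinant with values in $\kk^*/(\kk^*)^3$ on both $\Aut_\kk(S)$ and $\Aut_\kk(S^{op})$. Kurz \cite{Kurz} extended it to birational maps and showed that, together with $\Psi$, it gives the abelianization. We give new proofs of his two main theorems. The first one concerns relations between six links.

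\begin{maintheorem}[Kurz]\label{MainA}
Let $\chi\colon S\dashrightarrow S^{op}$ and $\tau\colon S^{op}\dashrightarrow S$ be Sarkisov links based at points of degree $3$. For $i=1,2,3$ put $\tau_i=\alpha_i\tau\beta_i$ and $\chi_i=\gamma_i\chi\delta_i$, where $\alpha_i,\delta_i\in\Aut_\kk(S)$ and $\beta_i,\gamma_i\in\Aut_\kk(S^{op})$. If $\tau_3\chi_3\tau_2\chi_2\tau_1\chi_1=\id$, then
\[
\prod_{i=1}^3\det(\alpha_i\delta_i)\det(\beta_i\gamma_i)^{-1}=1\quad\text{in }\kk^*/(\kk^*)^3 .
\]
\end{maintheorem}

\noindent
Let $G_S$ be the groupoid of birational maps with source and target in $\{S,S^{op}\}$. Let $R$ consist of one link $\rho_p\colon S\dashrightarrow S^{op}$ from each class $p\in\EE_3\cup\EE_6$. The extended determinant is the homomorphism $\detR\colon G_S\to\kk^*/(\kk^*)^3$ with
\begin{equation}\label{eq:detR}
\detR(\rho_p)=1,\qquad \detR(\alpha)=\det(\alpha),\qquad \detR(\beta)=\det(\beta)^{-1}
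\end{equation}
for $\rho_p\in R$, $\alpha\in\Aut_\kk(S)$ and $\beta\in\Aut_\kk(S^{op})$. We prove that it exists in Corollary \ref{DetOnBir}.

\begin{maintheorem}[Kurz]\label{MainB}
Let $S$ be a non-trivial Severi-Brauer surface over a perfect field $\kk$, let $q\in\EE_3$, and put $\DET:=\det(\Aut_\kk(S))\subseteq\kk^*/(\kk^*)^3$. For every choice of $R$, the homomorphism
\[
\Phi=(\Psi,\detR)\colon \Bir_\kk(S)\rightarrow \bigoplus_{p\in\EE_3\setminus\{q\}}\ZZ/3\ZZ\ \oplus\ \bigoplus_{p\in\EE_6}\ZZ\ \oplus\ \DET
\]
is surjective, and its kernel is the commutator subgroup.
\end{maintheorem}

\noindent
We start from the same background as \cite{Kurz}: the generators and relations of $G_S$ (\cite{Isk}, \cite{LZ}, \cite{BSY}) and Wang's theorem on elements of reduced norm $1$ (\cite{Wang}). In \cite{Kurz}, which we quote in its arXiv version, the six automorphisms in an elementary relation are computed as explicit matrices. Separate arguments then treat equivalent base points, non-equivalent base points, non-cyclic splitting fields, and links based at points of degree $6$. Our proof needs neither these matrices nor these cases. It has three steps.
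\begin{enumerate}
\item Every point of degree $3$ carries a canonical link, the polarity of its triangle. We give these links determinant $1$, and the trivial relations hold by equivariance (Section \ref{SecDet}).
\item Every link based at such a point carries the $2$-form $\pm\frac{ds}{s}\wedge\frac{dt}{t}$, where $s,t$ are toric coordinates on the complement of the triangle. The six forms of an elementary relation satisfy
\[
\omega_1/\omega_4=\pm\,\omega_3/\omega_6=\pm\,\omega_5/\omega_2 ,
\]
because the conics through four points form a pencil (Section \ref{SecForms}). Their alternating product is therefore a cube, and hence so is the determinant of the relation (Section \ref{SecRel}).
\item Points of degree $6$ disappear over the fixed field of a $3$-Sylow subgroup of the Galois group, and passing to this field loses nothing modulo cubes.
\end{enumerate}

\section*{Acknowledgements}
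\noindent
Both theorems, and the plan of checking a determinant on the Sarkisov relations, come from \cite{Kurz}, whose final deduction we follow in Section \ref{SecAb}. That paper credits unpublished notes of the authors of \cite{BSY} with the determinant on automorphisms, its compatibility with the trivial relations, and the fixed point used in Lemma \ref{OpAut}. The polarity of a triangle is classical. So is the invariance of the toric $2$-form under the quadratic involution, see for instance \cite{Blanc}. Passing to a Sylow subgroup is a standard device in Galois cohomology, and \cite{Kurz} uses quadratic extensions in the same spirit. In matrix form, the elementary relation is closely related to the commutative case of Kontsevich's periodicity (\cite{IS}), which we do not use.

\section{Preliminaries}

\subsection{Severi-Brauer surfaces in coordinates}

\begin{convention}
Throughout, $\kk$ is a perfect field, $\Gamma=\Gal(\kb/\kk)$, and $S$ is a non-trivial Severi-Brauer surface over $\kk$. A $d$-point is a closed point of degree $d$. We identify it with its set of $\kb$-points.
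\end{convention}

\noindent
The following facts are standard, see \cite[Chapters 2 and 5]{GS} and \cite[Section 2]{BSY}. We identify $S_{\kb}$ with the projective plane of column vectors $x$. The surface $S^{op}$ parametrizes the lines of $S$, so $S^{op}_{\kb}$ is the projective plane of row vectors $y$. There are matrices $A_g\in\mathrm{GL}_3(\kb)$ such that $g\in\Gamma$ acts on these two planes by
\[
x\mapsto A_g\,g(x),\qquad y\mapsto g(y)A_g^{-1}.
\]
The algebra
\[
D=\{a\in\mathrm{Mat}_{3\times3}(\kb) : g(a)=A_g^{-1}aA_g\text{ for all }g\in\Gamma\}
\]
is a central division algebra over $\kk$ with $D\otimes_\kk\kb=\mathrm{Mat}_{3\times 3}(\kb)$, and $\det\colon D\to\kk$ is its reduced norm. The automorphisms of $S$ are the maps $x\mapsto ax$ and those of $S^{op}$ are the maps $y\mapsto ya$, where $a\in D^*$ is unique up to $\kk^*$. We say that $a$ represents the automorphism.

The degree of every closed point of $S$ or $S^{op}$ is divisible by $3$. In particular neither surface contains a line defined over $\kk$, so every $3$-point is the set of vertices of a triangle.

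\begin{theorem}[\cite{Wang}, see also {\cite[Section 2.8]{GS}}]\label{WangThm}
In a central division algebra of prime degree, every element of reduced norm $1$ is a product of multiplicative commutators.
\end{theorem}

\subsection{Sarkisov links and their relations}
By \cite[3.2.3 and 3.2.7]{BSY}, the Mori fibre spaces birational to $S$ are, up to isomorphism, $S$ and $S^{op}$. Every Sarkisov link $\chi$ goes from one of them to the other. Its base locus $\Ind(\chi)$ is a $d$-point with $d\in\{3,6\}$, and we call $\chi$ a $d$-link. The $3$-links are the maps which blow up a $3$-point and contract the sides of its triangle. Two links with the same base point differ by an automorphism of the target (\cite[Lemma 3.3.2]{BSY}).

The class of a link $\chi\colon S\dashrightarrow S^{op}$ is the set $\Aut_\kk(S^{op})\,\chi\,\Aut_\kk(S)$. It corresponds to the orbit of $\Ind(\chi)$ under $\Aut_\kk(S)$, so we also speak of the class of a base point. The classes of $d$-links form the set $\EE_d$.

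Two disjoint $3$-points are in general position if no three of their six $\kb$-points lie on a line and the six do not lie on a conic.

\begin{lemma}[{\cite[Lemma 3.3.4]{BSY}}]\label{Hexagon}
The elementary relations of $G_S$ are obtained as follows. Let $p,q$ be $3$-points of $S$ in general position, and let $\pi_0\colon X\to S$ be their blow-up. The smooth cubic surface $X$ has six contractions $\pi_i\colon X\to S_i$, $i\in\ZZ/6\ZZ$, where $S_i=S$ for even $i$ and $S_i=S^{op}$ for odd $i$. The maps $\chi_i=\pi_i\pi_{i-1}^{-1}$ are $3$-links, and the relation is
\[
\chi_6\chi_5\chi_4\chi_3\chi_2\chi_1=\id .
\]
Moreover:
\begin{enumerate}
\item $\pi_i$ is the blow-up of $\Ind(\chi_{i+1})$ and $\Ind(\chi_i^{-1})$, where $\Ind(\chi_1)=p$ and $\Ind(\chi_6^{-1})=q$;
\item $\chi_i$ maps $\Ind(\chi_{i-1}^{-1})$ onto $\Ind(\chi_{i+1})$;
\item $\chi_1,\chi_3,\chi_5$ have the class of $p$, and $\chi_2^{-1},\chi_4^{-1},\chi_6^{-1}$ have the class of $q$.
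\end{enumerate}
\end{lemma}

\begin{theorem}[\cite{Isk}, \cite{LZ}, {\cite[Section 3]{BSY}}]\label{Pres}
Links and automorphisms generate $G_S$. All relations between them follow from the elementary relations and the trivial relations. The latter are the group laws of $\Aut_\kk(S)$ and $\Aut_\kk(S^{op})$, and the identities $\chi^{-1}\chi=\id$ and $\chi'=\beta\chi\alpha$, where $\chi,\chi'$ are links and $\alpha,\beta$ are automorphisms.
\end{theorem}

\noindent
As in \cite{BSY}, Theorem \ref{Pres} and Lemma \ref{Hexagon}(3) give a homomorphism
\[
\nu\colon G_S\to N:=\bigoplus_{p\in\EE_3}\ZZ/3\ZZ\ \oplus\ \bigoplus_{p\in\EE_6}\ZZ
\]
which vanishes on automorphisms and sends a link $S\dashrightarrow S^{op}$ of class $p$ to the generator $1_p$. Restricting $\nu$ to $\Bir_\kk(S)$ and forgetting the coordinate $q$ gives the map $\Psi$ of the introduction.

\section{The determinant on automorphisms and $3$-links}\label{SecDet}

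\begin{definition}
If an automorphism of $S$ or $S^{op}$ is represented by $a\in D^*$, its determinant is the class of $\det(a)$ in $\kk^*/(\kk^*)^3$. For $\alpha\in\Aut_\kk(S)$ represented by $a$, we write $\alpha^\vee$ for the automorphism $y\mapsto ya^{-1}$ of $S^{op}$.
\end{definition}

\noindent
The map $\alpha\mapsto\alpha^\vee$ is an isomorphism from $\Aut_\kk(S)$ to $\Aut_\kk(S^{op})$, and $\det(\alpha^\vee)=\det(\alpha)^{-1}$. We now single out one link for each $3$-point.

\begin{definition}
Let $p$ be a triangle in $S_{\kb}$, and let $\ell_1,\ell_2,\ell_3$ be row vectors defining its sides. The \textbf{polarity} of $p$ is the map
\[
\sigma_p\colon S_{\kb}\dashrightarrow S^{op}_{\kb},\qquad x\mapsto \frac{\ell_1}{\ell_1x}+\frac{\ell_2}{\ell_2x}+\frac{\ell_3}{\ell_3x}.
\]
\end{definition}

\begin{lemma}\label{Polar}
If $p$ is a $3$-point of $S$, then $\sigma_p$ is defined over $\kk$ and is a link based at $p$. For every $\alpha\in\Aut_\kk(S)$ we have $\sigma_{\alpha(p)}\,\alpha=\alpha^\vee\sigma_p$.
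\end{lemma}
\begin{proof}
The formula does not change if the $\ell_i$ are rescaled or permuted, and it defines a quadratic transformation based at $p$. For $a\in\mathrm{GL}_3(\kb)$ the sides of $a(p)$ are the $\ell_ia^{-1}$, so $\sigma_{a(p)}(ax)=\sigma_p(x)a^{-1}$. This gives the last claim. Since $p=A_g(g(p))$, it also gives
\[
\sigma_p(A_g\,g(x))=\sigma_{g(p)}(g(x))A_g^{-1}=g(\sigma_p(x))A_g^{-1},
\]
so $\sigma_p$ commutes with $\Gamma$.
\end{proof}

\noindent
Every $3$-link $\chi\colon S\dashrightarrow S^{op}$ can thus be written as $\chi=\alpha^\vee\sigma_p$ in exactly one way. We define a function $\Delta$ on automorphisms and $3$-links, with values in $\kk^*/(\kk^*)^3$, by
\[
\Delta(\alpha)=\Delta(\alpha^\vee)=\Delta(\alpha^\vee\sigma_p):=\det(\alpha),\qquad \Delta(\chi^{-1}):=\Delta(\chi)^{-1}.
\]

\begin{lemma}\label{TrivRel}
The function $\Delta$ respects the trivial relations between automorphisms and $3$-links.
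\end{lemma}
\begin{proof}
It is a homomorphism on both automorphism groups and is compatible with inverses. For $\alpha,\beta,\gamma\in\Aut_\kk(S)$, Lemma \ref{Polar} gives $\gamma^\vee(\alpha^\vee\sigma_p)\beta=(\gamma\alpha\beta)^\vee\sigma_{\beta^{-1}(p)}$. The value of $\Delta$ on this link is $\Delta(\gamma^\vee)\Delta(\alpha^\vee\sigma_p)\Delta(\beta)$, as required. For links starting from $S^{op}$ we take inverses.
\end{proof}

\section{The logarithmic forms of an elementary relation}\label{SecForms}
\noindent
Let $F=\kb(S)$. The group $\Gamma$ acts on $F$ with fixed field $\kk(S)$. The rational $2$-forms on $S_{\kb}$ form an $F$-vector space of dimension one, and we multiply and divide them in its tensor powers. For a triple $u\in(F^*)^3$ we put
\[
\omega(u):=\dlog\frac{u_1}{u_3}\wedge\dlog\frac{u_2}{u_3},\qquad\text{where }\dlog f=\frac{df}{f}.
\]
Operations on triples are taken entry by entry. The form $\omega(u)$ does not change if we multiply the $u_i$ by non-zero constants or by a common non-zero function. In particular it makes sense for homogeneous rational functions $u_i$ of the same degree. Permuting the $u_i$ changes at most its sign, and $\omega(1/u)=\omega(u)$.

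\begin{lemma}\label{Exchange}
Let $u,v,u',v'\in(F^*)^3$ satisfy $\dlog(u_iv_j)\wedge\dlog(u'_iv'_j)=0$ for all $i,j\in\{1,2,3\}$. Then
\[
\omega(u)\,\omega(v')=\omega(u')\,\omega(v).
\]
\end{lemma}
\begin{proof}
Put $e_{ij}=\dlog(u_iv_j)\wedge\dlog(u'_iv'_j)$ and $U_i=\dlog(u_i/u_3)$, and define $V_j,U'_i,V'_j$ in the same way. When we expand $e_{ij}-e_{i3}-e_{3j}+e_{33}=0$, the terms which depend on only one index cancel. What remains is
\[
U_i\wedge V'_j=U'_i\wedge V_j\qquad(i,j\in\{1,2\}).
\]
We take the determinants of these two $2\times2$ matrices. The claim follows from the identity $\det(\xi_i\wedge\eta_j)=(\xi_1\wedge\xi_2)(\eta_1\wedge\eta_2)$, which holds in any vector space of dimension two.
\end{proof}

\begin{definition}
Let $\chi$ be a $3$-link, and let $L=(L_1,L_2,L_3)$ be linear forms defining the sides of $\Ind(\chi)$. The \textbf{logarithmic form} of $\chi$ is the non-zero $2$-form $\omega_\chi:=\omega(L)$ on the source of $\chi$. It is well defined up to sign.
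\end{definition}

\noindent
Since $\Gamma$ permutes the three sides, $\omega_\chi^2$ is $\Gamma$-invariant. In suitable coordinates on the target, $\chi$ is given by $1/L$, and $\Ind(\chi^{-1})$ is then the coordinate triangle. Hence $\chi^*\omega_{\chi^{-1}}=\pm\omega_\chi$.

\begin{convention}\label{ConvHex}
We fix an elementary relation $\chi_6\cdots\chi_1=\id$ as in Lemma \ref{Hexagon}, with $p=\{p_1,p_2,p_3\}$ and $q=\{q_1,q_2,q_3\}$. We put $f_i:=\chi_i\cdots\chi_1\colon S\dashrightarrow S_i$, so that $f_0=f_6=\id$, and
\[
\omega_i:=f_{i-1}^*\,\omega_{\chi_i}=\pm f_i^*\,\omega_{\chi_i^{-1}}\qquad(i=1,\dots,6).
\]
We choose equations $L_i$ and $M_j$ of the lines through $p\setminus\{p_i\}$ and $q\setminus\{q_j\}$, and equations $P_i$ and $Q_j$ of the conics through $(p\cup q)\setminus\{p_i\}$ and $(p\cup q)\setminus\{q_j\}$.
\end{convention}

\begin{lemma}\label{SixForms}
Up to sign, the forms $\omega_1,\dots,\omega_6$ are, in this order,
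\[
\omega(L),\quad\omega(Q),\quad\omega(P/L),\quad\omega(Q/M),\quad\omega(P),\quad\omega(M).
\]
\end{lemma}
\begin{proof}
For $\omega_1$ this is the definition. The link $\chi_1$ pulls lines back to conics through $p$. The sides of $\Ind(\chi_2)=\chi_1(q)$ therefore pull back to the conics $Q_j$, and $\omega_2=\pm\omega(Q)$.

Choose coordinates $t_1,t_2,t_3$ on $(S_1)_{\kb}$ in which $\chi_1$ is given by $t=1/L$. The same argument, one step further, gives $\chi_2^*\omega_{\chi_3}=\pm\omega(C)$. Here $C_i(t)$ is the conic through $\chi_1(q)$ and the two coordinate points other than the $i$-th. Now $C_1$ is a linear combination of $t_1^2,\ t_1t_2,\ t_1t_3,\ t_2t_3$. So $L_1^2L_2L_3\,C_1(1/L)$ is a non-zero linear combination of $L_2L_3,\ L_1L_3,\ L_1L_2,\ L_1^2$. This conic contains $p_2$, $p_3$ and $q$, so it is $P_1$ up to a constant. In the same way $L_1L_2L_3\,C_i(1/L)$ is a constant multiple of $P_i/L_i$ for each $i$, and hence $\omega_3=\pm\omega(P/L)$.

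Reading the relation backwards exchanges $p$ with $q$, $L$ with $M$, $P$ with $Q$, and $\omega_i$ with $\pm\omega_{7-i}$. This gives the other three forms.
\end{proof}

\begin{proposition}\label{Cube}
We have $\omega_1/\omega_4=\pm\,\omega_5/\omega_2=\pm\,\omega_3/\omega_6$. In particular
\[
\frac{\omega_1\omega_3\omega_5}{\omega_2\omega_4\omega_6}=\pm\Big(\frac{\omega_1}{\omega_4}\Big)^3 .
\]
\end{proposition}
\begin{proof}
For all $i,j$, the three conics $P_i$, $Q_j$ and $L_iM_j$ contain the four points $(p\cup q)\setminus\{p_i,q_j\}$. The conics through these points form a pencil, so the functions $1$, $P_i/Q_j$ and $L_iM_j/Q_j$ are linearly dependent over $\kb$. Therefore
\[
\dlog\frac{P_i}{Q_j}\wedge\dlog\frac{L_iM_j}{Q_j}=0 .
\]
We view all the equations as elements of $F$ by choosing an affine chart, and apply Lemma \ref{Exchange} to $(u,v,u',v')=(P,\,1/Q,\,L,\,M/Q)$. This gives $\omega(P)\,\omega(Q/M)=\omega(L)\,\omega(Q)$, which by Lemma \ref{SixForms} says that $\omega_5\omega_4=\pm\omega_1\omega_2$. Exchanging $p$ and $q$ gives $\omega_2\omega_3=\pm\omega_6\omega_5$.
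\end{proof}

\section{The determinant of an elementary relation}\label{SecRel}
\noindent
To compare $\omega_\chi$ with $\Delta(\chi)$, we attach to a row or column vector $z\in F^3$ the form
\[
\Omega(z):=z_1\,dz_2\wedge dz_3+z_2\,dz_3\wedge dz_1+z_3\,dz_1\wedge dz_2 .
\]
Its value on two derivations $\partial,\partial'$ is $\det(z,\partial z,\partial'z)$. So $\Omega(\lambda z)=\lambda^3\Omega(z)$ for $\lambda\in F^*$, and multiplying $z$ by a constant matrix multiplies $\Omega(z)$ by the determinant of that matrix. If no entry of $z$ is zero, then $\Omega(z)=z_1z_2z_3\,\omega(z)$.

\begin{lemma}\label{OneLink}
Assume that $\operatorname{char}\kk\neq3$. Let $\chi=\alpha^\vee\sigma_p$ be a $3$-link, and let $a\in D^*$ represent $\alpha$. Let $f\in\Bir_\kk(S)$, and let the column $x\in F^3$ and the row $y\in F^3$ be homogeneous coordinates of the maps $f$ and $\chi f$. Then $yax\neq0$ and
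\[
\det(a)\,\Omega(x)\,\Omega(y)=\Big(\frac{yax}{3}\Big)^3(f^*\omega_\chi)^2 .
\]
\end{lemma}
\begin{proof}
Let $\ell$ be a matrix whose rows define the sides of $p$, and put $u=\ell x$. Then $f^*\omega_\chi=\pm\omega(u)$. By the definition of $\sigma_p$ we have $ya=\lambda\,(1/u)\,\ell$ for some $\lambda\in F^*$, where $1/u$ is written as a row. Multiplying by $x$ gives $yax=3\lambda$. Moreover
\[
\Omega(x)=\det(\ell)^{-1}\Omega(u),\qquad \det(a)\,\Omega(y)=\lambda^3\det(\ell)\,\Omega(1/u).
\]
We multiply these two equations and use $\Omega(u)\,\Omega(1/u)=\omega(u)^2$.
\end{proof}

\begin{theorem}\label{DetElRel}
Every elementary relation $\chi_6\cdots\chi_1=\id$ satisfies $\prod_{i=1}^6\Delta(\chi_i)=1$.
\end{theorem}
\begin{proof}
If $\operatorname{char}\kk=3$, then $\kk^*=(\kk^*)^3$ because $\kk$ is perfect, and there is nothing to prove. Otherwise we use Convention \ref{ConvHex}, and choose homogeneous coordinates $x_0,y_1,x_2,y_3,x_4,y_5\in F^3$ of the maps $f_0,\dots,f_5$. The six links $\chi_1,\chi_2^{-1},\chi_3,\chi_4^{-1},\chi_5,\chi_6^{-1}$ go from $S$ to $S^{op}$. Let $a_1,\dots,a_6\in D^*$ be attached to them as in Lemma \ref{OneLink}. Then $\prod_i\Delta(\chi_i)$ is the class of
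\[
c:=\frac{\det(a_1a_3a_5)}{\det(a_2a_4a_6)}\in\kk^* .
\]
We apply Lemma \ref{OneLink} to the six links, and divide the product of the three equations with odd index by the product of the three with even index. Each of the non-zero forms $\Omega(x_i)$, $\Omega(y_i)$ occurs once in either product and cancels. With
\[
h:=\frac{(y_1a_1x_0)\,(y_3a_3x_2)\,(y_5a_5x_4)}{(y_1a_2x_2)\,(y_3a_4x_4)\,(y_5a_6x_0)}\in F^*
\]
and Proposition \ref{Cube}, we obtain
\[
c=h^3\Big(\frac{\omega_1\omega_3\omega_5}{\omega_2\omega_4\omega_6}\Big)^2=\Big(h\,\frac{\omega_1^2}{\omega_4^2}\Big)^3 .
\]
The function $h\,\omega_1^2/\omega_4^2$ is a cube root of $c$, so it lies in $\kb$. It remains to see that it is fixed by every $g\in\Gamma$. The $f_i$ are defined over $\kk$, so the $\omega_i^2$ are fixed. For the same reason there are $\mu_i\in F^*$ such that
\[
g(x_i)=\mu_i\,A_g^{-1}x_i\quad(i\text{ even}),\qquad g(y_i)=\mu_i\,y_iA_g\quad(i\text{ odd}).
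\]
As $g(a_i)=A_g^{-1}a_iA_g$, applying $g$ multiplies both the numerator and the denominator of $h$ by $\mu_0\cdots\mu_5$. So $g(h)=h$, and $c\in(\kk^*)^3$.
\end{proof}

\noindent
We have not defined $\Delta$ on $6$-links. The next proof shows that there is no need to.

\begin{corollary}\label{DetOnBir}
For every choice of $R$ there is a unique homomorphism $\detR\colon G_S\to\kk^*/(\kk^*)^3$ satisfying \eqref{eq:detR}. Its image is $\DET$.
\end{corollary}
\begin{proof}
Let $\kk'\subseteq\kb$ be the fixed field of a $3$-Sylow subgroup of the profinite group $\Gamma$. This field is perfect, and the finite subextensions of $\kk'/\kk$ have degree prime to $3$. Hence $S_{\kk'}$ is still non-trivial. If $c\in\kk^*$ is not a cube, then $T^3-c$ is irreducible over $\kk$ and so has no root in $\kk'$. We may therefore view $\kk^*/(\kk^*)^3$ as a subgroup of $W:=\kk'^*/(\kk'^*)^3$.

The degree of every finite extension of $\kk'$ is a power of $3$, so there are no $6$-links over $\kk'$. By Theorem \ref{Pres}, Lemma \ref{TrivRel} and Theorem \ref{DetElRel}, all applied over $\kk'$, the function $\Delta$ of $S_{\kk'}$ extends to a homomorphism $G_{S_{\kk'}}\to W$. Let $\Delta'$ be its restriction to $G_S$. On automorphisms, $\Delta'$ takes the values prescribed in \eqref{eq:detR}.

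Since $W$ is killed by $3$, there is a homomorphism $\theta\colon N\to W$ with $\theta(1_p)=\Delta'(\rho_p)$ for all $p\in\EE_3\cup\EE_6$. Then
\[
\detR(f):=\Delta'(f)\,\theta(\nu(f))^{-1}
\]
is a homomorphism satisfying \eqref{eq:detR}. As $R$ and the automorphisms generate $G_S$, it is unique and its image is generated by the values in \eqref{eq:detR}. Since $\det(\alpha^\vee)^{-1}=\det(\alpha)$, this image is $\DET\subseteq\kk^*/(\kk^*)^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainA}]
We apply $\detR$ to the relation. This shows that the product in the statement, multiplied by $\detR(\chi)^3\detR(\tau)^3=1$, is trivial.
\end{proof}

\section{The abelianization of $\Bir_\kk(S)$}\label{SecAb}
\noindent
We fix $q\in\EE_3$ and $R$. Let $H$ be the abelianization of $\Bir_\kk(S)$, written additively, and let $H_0\subseteq H$ be the image of $\Aut_\kk(S)$. Identifying $S^{op}$ birationally with $S$ through $\rho_q$, we extend the quotient map to a homomorphism $G_S\to H$, $f\mapsto[f]$, with $[\rho_q]=0$.

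\begin{lemma}\label{OpAut}
For every $\alpha\in\Aut_\kk(S)$ we have $[\alpha^\vee]=[\alpha]$. In particular $H_0$ contains the image of $\Aut_\kk(S^{op})$.
\end{lemma}
\begin{proof}
We may assume that $\alpha\neq\id$, so that $\alpha$ is represented by some $a\in D\setminus\kk$. Then $\kk(a)$ is a separable cubic field extension of $\kk$, so $a$ has three distinct eigenvalues. Thus $\alpha$ has exactly three fixed points over $\kb$. They are permuted by $\Gamma$ and hence form a $3$-point $p$. Lemma \ref{Polar} gives $\sigma_p\alpha=\alpha^\vee\sigma_p$, and the claim follows.
\end{proof}

\begin{lemma}\label{ThreeTors}
For every $p\in\EE_3$ we have $3[\rho_p]\in H_0$.
\end{lemma}
\begin{proof}
The field $\kk$ is infinite, since finite division rings are commutative. So $D^*$ is Zariski dense in $\mathrm{GL}_3(\kb)$. The latter group acts transitively on triangles, and general position is a non-empty open condition. We can therefore move $\Ind(\rho_q)$ by an element of $\Aut_\kk(S)$ into general position with $\Ind(\rho_p)$. Consider the elementary relation given by these two $3$-points. By Lemmas \ref{Hexagon}(3) and \ref{OpAut}, its image in $H/H_0$ reads $3[\rho_p]-3[\rho_q]=0$, and $[\rho_q]=0$.
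\end{proof}

\begin{proof}[Proof of Theorem \ref{MainB}]
By Corollary \ref{DetOnBir}, $\Phi$ is a homomorphism to the stated group. We have $\Phi(\rho_q^{-1}\rho_p)=(1_p,1)$ for $p\neq q$ and $\Phi(\alpha)=(0,\det(\alpha))$ for $\alpha\in\Aut_\kk(S)$, so $\Phi$ is surjective. Its target is abelian, so its kernel contains the commutator subgroup.

Conversely, let $f\in\ker\Phi$. Write $f$ as a word in automorphisms and the links $\rho_p^{\pm1}$, and let $n_p$ be the sum of the exponents of $\rho_p$. By Lemma \ref{OpAut},
\[
[f]\in\sum_{p\neq q}n_p[\rho_p]+H_0 .
\]
Since $\Psi(f)=0$, we have $n_p=0$ for $p\in\EE_6$, and $3$ divides $n_p$ for $p\in\EE_3\setminus\{q\}$. Lemma \ref{ThreeTors} now shows that $[f]=[\alpha]$ for some $\alpha\in\Aut_\kk(S)$. On $\Bir_\kk(S)$ the map $\detR$ factors through $H$, so $\det(\alpha)=\detR(f)=1$. After rescaling by an element of $\kk^*$, we can thus represent $\alpha$ by an element of $D^*$ of reduced norm $1$. By Theorem \ref{WangThm}, $\alpha$ is a product of commutators in $\Aut_\kk(S)$. Hence $[f]=[\alpha]=0$.
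\end{proof}

\end{document}
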